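\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pp}{\mathbf{p}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\title{\bf An elementary proof of the classification\\ of Markovian triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Budzinski's classification of the infinite planar triangulations with a weak spatial Markov property, with no assumption on the number of ends or on the vertex degrees. A bounded martingale reduces the problem to a recursion for a single sequence, and a log-concavity inequality shows that only the one-vertex triangulation can split into two infinite parts. No moment problem, explicit generating function or singularity analysis is needed.
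\end{abstract}

\section*{Introduction}

\paragraph{Spatial Markov property.}
A random infinite planar triangulation is called \emph{Markovian} when two finite patterns with the same size and the same hole perimeters are always equally likely to be seen around its root. The first example was the Uniform Infinite Planar Triangulation (UIPT) of Angel and Schramm~\cite{AS03}, where this property underlies the peeling process~\cite{Ang03}. The UIPT is the endpoint $\lambda=\lambda_c:=\frac{1}{12\sqrt3}$ of a family $(\TT_\lambda)_{0<\lambda\le\lambda_c}$ of examples, the Planar Stochastic Hyperbolic Triangulations (PSHT). These were built by Curien~\cite{Cur16}, and by Budzinski~\cite{B18} in the setting with loops that we use here.

\paragraph{Classifying Markovian triangulations.}
Budzinski and Louf~\cite{BL21} showed that mixtures of PSHT are the only examples with one end and finite degrees. If infinite degrees are allowed, two deterministic examples appear, both dual to the $3$-regular tree. In $\TT_0$ every new triangle brings a new vertex, while in $\TT_\star$ all the edges are loops at a single vertex. Budzinski proved that the list is then complete.

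\begin{thm}[{\cite[Theorem 1]{B22}}]\label{main_thm}
For every Markovian infinite planar triangulation $T$, there is a random variable $\Lambda$ in $[0,\lambda_c]\cup\{\star\}$ such that $T$ has the law of the mixture $\TT_\Lambda$.
\end{thm}

This theorem identifies local limits of models that cannot be enumerated precisely. It gives convergence to the UIPT for perturbations of the uniform measure~\cite{B22}, and it is an input to the recent work of Lions on triangulations of high genus~\cite{L26}. Our purpose is to give it a simpler proof.

\paragraph{The earlier proof.}
The only previous proof that we know is the one in~\cite{B22}. It starts from linear \emph{peeling equations} between the probabilities of patterns. The two-dimensional Hausdorff moment theorem expresses these probabilities as a mixture of product solutions, indexed by a weight $\lambda$ per vertex and a weight $\gamma$ per additional infinite hole. Unwanted pairs $(\lambda,\gamma)$ are then shown to produce a negative coefficient. For $\lambda>0$, this uses the exact generating function of triangulations of polygons and Pringsheim's theorem, and $\lambda=0$ needs a separate computation. Finally, since a mixture of signed solutions could still be nonnegative, Laplace-type estimates near well-chosen points of the support of the mixing measure are needed in both cases.

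\paragraph{Sketch of the new proof.}
We keep the peeling equations, and replace the rest by two short arguments.
\begin{itemize}
\item Shifting a nonnegative solution, by adding a hole or a unit of volume, gives a smaller solution. Choosing repeatedly at random between the shift and the remainder defines a bounded martingale, whose limit is a product solution (Proposition~\ref{prop_mixture}). The limit is nonnegative by construction, so the mixing measure never has to be studied.
\item In a product solution, let $C_p$ be the weight of a hole of perimeter $p$. If these weights are positive, an immediate induction shows that they are log-concave. Each of the $p$ ways to cut the hole into two infinite holes then has probability at least $\gamma$. So $\gamma p\le1$ for all $p$, and $\gamma=0$ (Proposition~\ref{prop_dichotomy}).
\end{itemize}
We use no result of~\cite{B22} or~\cite{BL21}; in particular, the one-ended case is reproved. The only facts about maps that we import are the existence of the PSHT and the value $\lambda_c$ of a radius of convergence. They serve only to recognize the solutions at the very end.

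\paragraph{Origin of the ideas.}
The setting of Section~\ref{sec_prelim}, Lemmas~\ref{lem_a} and~\ref{lem_peeling}, the product form~\eqref{eqn_product} and the recursion~\eqref{eqn_C} come from~\cite{B22}. The inequalities~\eqref{eqn_monotone} are also what makes the moment theorem applicable in~\cite{BL21,B22}. Deducing multiplicativity from the domination of shifts is the classical idea of Choquet and Deny~\cite{CD60} and of Doob, Snell and Williamson~\cite{DSW60}. We implement it with a martingale of successive conditionings, of the kind familiar from de Finetti's theorem and from localization schemes~\cite{CE22}. Recursions like~\eqref{eqn_C} define the scale functions of skip-free random walks (see~\cite{AV17}), whose log-concavity is well known, and the link between random walks and the case $\gamma=0$ is already used in~\cite{Cur16}. Our contribution is the observation that these two simple tools suffice for Theorem~\ref{main_thm}.

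\tableofcontents

\section{Preliminaries}\label{sec_prelim}

\subsection{Basic definitions}

Our definitions are those of~\cite{B22}. Maps are planar, are rooted at an oriented edge, and may have loops and multiple edges. We set $0^0=1$.

\paragraph{Finite triangulations.}
A \emph{triangulation with holes} is a finite map $t$ in which $k\ge1$ faces are declared to be holes and the other faces are triangles. The triangles must form a connected set in the dual, and each edge must belong to a triangle. This forces the holes to have simple boundaries. If their perimeters are $p_1,\dots,p_k$, the \emph{inner volume} $v$ of $t$ is defined by
\[ \#\{\text{vertices of } t\}=1+v+\sum_{i=1}^k(p_i-1). \]
By Euler's formula, $t$ has $n=2v-2+\sum_i p_i$ triangles. At least $n-1$ edges have triangles on both sides, so $3n-\sum_i p_i\ge2(n-1)$, that is, $v\ge0$.

A \emph{type} is a pair $(\pp;v)$, where $\pp=(p_1,\dots,p_k)$ is a nonempty unordered list of positive integers and $v\ge0$ is an integer. The type of $t$ records its perimeters and its inner volume. The three types
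\[ o:=(1;0),\qquad (2;0),\qquad (1,1;0) \]
would give $n\le0$. By convention, each of them is represented by one map without triangles: respectively a single vertex, a single non-loop edge and a single loop.

A \emph{triangulation of the $p$-gon} is a finite map with a simple root face of degree $p$, all other faces being triangles. Let $\tau_j(p)$ be the number of those with $j+1$ vertices. Gluing one of them into a hole of perimeter $p$ removes the hole and adds $j$ to the inner volume. We have
\begin{equation}\label{eqn_small_tau}
\tau_0(p)=0,\qquad \tau_1(1)=\tau_1(2)=1,
\end{equation}
the last two maps being a loop with a pendant edge, and a single edge.

\paragraph{Infinite triangulations.}
For a triangulation $T$ of the sphere, $t\subset T$ means that $T$ results from gluing triangulations of polygons into the holes of $t$. Since maps are rooted, these fillings are unique. The single vertex is contained in every $T$, and its hole contains all the triangles. The \emph{dual ball} $B_r^*(T)$ is formed by the faces within dual distance $r$ of the root face, with their edges and vertices.

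\emph{Infinite planar triangulations} are the points added when the set of triangulations of the sphere is completed for the distance $(1+\min\{r: B_r^*(T)\ne B_r^*(T')\})^{-1}$. Such an object is determined by its dual balls, and may have several ends and vertices of infinite degree. The relation $t\subset T$ can be read on a large enough dual ball, so it extends to infinite $T$. Each hole of $t$ is then either \emph{finite}, i.e.\ filled with a triangulation of a polygon, or \emph{infinite}, i.e.\ it contains infinitely many triangles of $T$. At least one hole is infinite. If all of them are, we write $t\subset_\infty T$.

\subsection{The spatial Markov property}

\begin{defn}
A random infinite planar triangulation $T$ is \emph{Markovian} if $\P(t\subset T)$ is a function of the type of $t$.
\end{defn}

\begin{lem}\label{lem_a}
If $T$ is Markovian, then $\P(t\subset_\infty T)$ is a function $a_T$ of the type of $t$, and $a_T$ determines the law of $T$.
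\end{lem}

\begin{proof}
Let $t$ have type $(p_1,\dots,p_k;v)$, and write $\P(t\subset T)=b(p_1,\dots,p_k;v)$. For $I\subsetneq\{1,\dots,k\}$, the probability that $t\subset T$ and that the holes indexed by $I$ are finite is
\[ \sum_{(j_i)_{i\in I}}\ \prod_{i\in I}\tau_{j_i}(p_i)\times b\Big((p_i)_{i\notin I}\,;\,v+\sum_{i\in I}j_i\Big), \]
and for $I=\{1,\dots,k\}$ it is $0$. The first claim follows by inclusion--exclusion.

Let $H_r(T)$ be $B_r^*(T)$ with its finite holes filled as in $T$, and let $t$ be a possible value of $H_r$. The triangles of $t$ at dual distance less than $r$ from the root face have all their neighbours in $t$, so $H_r(T)=t$ if and only if $t\subset_\infty T$. Hence $a_T$ gives the law of $H_r(T)$, and so of $B_r^*(T)$, for every $r$.
\end{proof}

\subsection{Combinatorics and infinite models}

\paragraph{The PSHT.}
Put $Z_p(\lambda)=\sum_{j\ge1}\tau_j(p)\lambda^j$. We use the following two published facts.
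\begin{itemize}
\item For $\lambda\ge0$, the sum $Z_p(\lambda)$ is finite exactly when $\lambda\le\lambda_c$ (\cite{Kri07}, see~\cite[Section 1.1]{B18}).
\item For $0<\lambda\le\lambda_c$, the PSHT $\TT_\lambda$ is the one-ended Markovian triangulation whose function $a_\lambda:=a_{\TT_\lambda}$ is
\begin{equation}\label{eqn_psht}
a_\lambda(p;v)=c_p(\lambda)\lambda^v,\qquad a_\lambda(p_1,\dots,p_k;v)=0\quad\text{for }k\ge2,
\end{equation}
where the numbers $c_p=c_p(\lambda)$ are determined by
\begin{equation}\label{eqn_psht_rec}
c_1=1,\qquad c_p=c_{p+1}+2\sum_{i=1}^pZ_i(\lambda)\,c_{p+1-i}.
\end{equation}
See~\cite[Section 1.2]{B18}, where $C_p$ and $Z_p$ denote our $\lambda^{-p}c_p$ and $\lambda^{1-p}Z_p$.
\end{itemize}

\paragraph{The two degenerate triangulations.}
To build $\TT_0$, start from a triangle with three distinct vertices, and keep gluing to each free edge a triangle with a new vertex. Then $t\subset_\infty\TT_0$ exactly when $t$ has one hole and all its vertices lie on that hole. So~\eqref{eqn_psht} and~\eqref{eqn_psht_rec} also hold for $\lambda=0$, with $c_p(0)=1$.

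To build $\TT_\star$, start from a triangle bounded by three loops, and keep gluing to each free loop a triangle bounded by this loop and two new ones. The dual of a one-vertex planar map is a tree, so $t\subset_\infty\TT_\star$ exactly when $t$ has one vertex. Thus $a_\star:=a_{\TT_\star}$ equals $1$ on the types $(1,\dots,1;0)$ and $0$ on all the others.

\section{Proof of the main theorem}

We call \emph{solution} a function $f$ from the set of types to $[0,\infty)$ which satisfies the \emph{peeling equations}
\begin{equation}\label{eqn_peeling}
f(p,\pp;v)=f(p+1,\pp;v)+\sum_{i=1}^pf(i,p+1-i,\pp;v)+2\sum_{i=1}^p\sum_{j\ge1}\tau_j(i)\,f(p+1-i,\pp;v+j)
\end{equation}
for all $p\ge1$, all $v\ge0$ and all lists $\pp$, possibly empty. A solution is \emph{normalized} if $f(o)=1$.

\begin{lem}\label{lem_peeling}
If $T$ is Markovian, then $a_T$ is a normalized solution.
\end{lem}

\begin{proof}
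Let $t$ have type $(p,\pp;v)\ne o$, and fix a side of a hole of perimeter $p$. On the event $t\subset_\infty T$, add to $t$ the triangle of $T$ which lies in the hole along this side. If this creates a finite hole, fill it as in $T$. We obtain a map $t'\subset_\infty T$, and the events $\{t'\subset_\infty T\}$, over all possible outcomes $t'$, partition $\{t\subset_\infty T\}$.

If the third vertex of the triangle is new, then $t'$ has type $(p+1,\pp;v)$. Otherwise it is one of the $p$ vertices of the hole, which is cut into holes of perimeters $i$ and $p+1-i$, with one value of $i\in\{1,\dots,p\}$ for each vertex. The outcomes where both holes are infinite give the first sum in~\eqref{eqn_peeling}. Those where the left or the right one is finite give the double sum.

For the type $o$, we have $a_T(o)=1$, and we reveal the root edge instead. The three terms of~\eqref{eqn_peeling} then correspond to a non-loop, a loop with two infinite sides, and a loop with one finite side.

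Finally, the possible outcomes always include maps of types
\begin{equation}\label{eqn_moves}
(p+1,\pp;v),\qquad(1,p,\pp;v),\qquad(p,\pp;v+1).
\end{equation}
These three moves lead from $o$ to any type, so $a_T$ is indeed defined on all types.
\end{proof}

\subsection{Reduction to product solutions}

A \emph{product solution} is a solution of the form
\begin{equation}\label{eqn_product}
f(p_1,\dots,p_k;v)=\lambda^v\gamma^{k-1}\prod_{i=1}^kC_{p_i},\qquad\text{with }\lambda,\gamma,C_p\ge0\text{ and }C_1=1.
\end{equation}

\begin{prop}\label{prop_mixture}
For every normalized solution $a$, there is a random product solution $A$ such that $a(x)=\E[A(x)]$ for every type $x$.
\end{prop}

\begin{proof}
\emph{Shifts.} Let $f$ be a solution. Keeping a single term on the right of~\eqref{eqn_peeling} gives
\begin{equation}\label{eqn_monotone}
f(p,\pp;v)\ \ge\ \max\big\{f(p+1,\pp;v),\ f(1,p,\pp;v),\ f(p,\pp;v+1)\big\}.
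\end{equation}
So $f$ is nonincreasing along the moves~\eqref{eqn_moves}, and in particular $0\le f\le f(o)$. Define
\[ S_0f(\pp;v)=f(\pp;v+1),\qquad S_qf(\pp;v)=f(q,\pp;v)\quad\text{for }q\ge1. \]
The peeling equations for $S_qf$ are among those for $f$, and $S_qf\le f$ by~\eqref{eqn_monotone}. Hence both $S_qf$ and $f-S_qf$ are solutions, for every $q\ge0$.

\smallskip
\emph{A martingale.} Fix a sequence $(q_n)$ in which every integer $q\ge0$ appears infinitely often. We define random normalized solutions $A_n$, starting from $A_0=a$. Given $A_0,\dots,A_n$, put $g=S_{q_n}A_n$ and $\theta=g(o)\in[0,1]$, and let
\[ A_{n+1}=\begin{cases} g/\theta&\text{with probability }\theta,\\ (A_n-g)/(1-\theta)&\text{with probability }1-\theta.\end{cases} \]
A solution vanishing at $o$ is zero, so $g=0$ if $\theta=0$, and $g=A_n$ if $\theta=1$. In all cases, the conditional mean of $A_{n+1}(x)$ is $A_n(x)$, and that of $|A_{n+1}(x)-A_n(x)|$ is $2|g(x)-\theta A_n(x)|$. Thus $(A_n(x))_{n\geq 0}$ is a martingale in $[0,1]$ for each type $x$, and
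\begin{equation}\label{eqn_increment}
\E\big|A_{n+1}(x)-A_n(x)\big|=2\,\E\big|S_{q_n}A_n(x)-S_{q_n}A_n(o)\,A_n(x)\big|.
\end{equation}
This martingale converges a.s.\ and in $L^1$ to a limit $A(x)\in[0,1]$, with $\E[A(x)]=a(x)$ and $A(o)=1$.

\smallskip
\emph{The limit.} By Fatou's lemma, $A$ satisfies~\eqref{eqn_peeling} with $\ge$ in place of $=$. The two sides have the same finite expectation because $a$ is a solution, so $A$ is a.s.\ a solution. Next, let $n\to\infty$ in~\eqref{eqn_increment} along the indices with $q_n=q$. By bounded convergence, almost surely,
\[ S_qA=S_qA(o)\times A\qquad\text{for all }q\ge0. \]
Put $\lambda=S_0A(o)$, $\gamma=S_1A(o)$ and $C_p=A(p;0)$. For $q\ge1$ we have
\[ S_qA(o)=A(q,1;0)=S_1A(q;0)=\gamma C_q. \]
So one more unit of volume multiplies $A$ by $\lambda$, and one more hole of perimeter $q$ multiplies it by $\gamma C_q$. This is~\eqref{eqn_product}.
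\end{proof}

\subsection{A product solution has one infinite hole or one vertex}

\begin{prop}\label{prop_dichotomy}
Let $f$ be a product solution, written as in~\eqref{eqn_product}. If $\gamma=0$, then $\lambda\le\lambda_c$ and $f=a_\lambda$. If $\gamma>0$, then $f=a_\star$.
\end{prop}

\begin{proof}
The peeling equation for the type $(p;0)$ reads
\begin{equation}\label{eqn_C}
C_p=C_{p+1}+\sum_{i=1}^pu_i\,C_{p+1-i},\qquad\text{where }u_i=2Z_i(\lambda)+\gamma C_i\ge0.
\end{equation}
Taking $p=1$ shows that $Z_1(\lambda)<\infty$, so $\lambda\le\lambda_c$. If $\gamma=0$, then~\eqref{eqn_C} is~\eqref{eqn_psht_rec}, so $f=a_\lambda$.

Now let $\gamma>0$, and suppose for a contradiction that $C_2>0$. The term $i=2$ of~\eqref{eqn_C} gives $C_p\ge\gamma C_2C_{p-1}$ for $p\ge2$, so all the $C_p$ are positive. We claim that the ratios $r_p=C_{p+1}/C_p$ are nonincreasing. If $r_1\ge\dots\ge r_p$, then for $1\le i\le p$ the inequality $r_{p+1-i}\ge r_p$ can be written $C_{p+2-i}/C_{p+1}\ge C_{p+1-i}/C_p$. Therefore, by~\eqref{eqn_C},
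\[ r_{p+1}=1-\sum_{i=1}^{p+1}u_i\frac{C_{p+2-i}}{C_{p+1}}\ \le\ 1-\sum_{i=1}^{p}u_i\frac{C_{p+1-i}}{C_p}=r_p, \]
and the claim follows by induction. Consequently, for $1\le i\le p$,
\[ C_p=C_i\,r_i\cdots r_{p-1}\ \le\ C_i\,r_1\cdots r_{p-i}=C_i\,C_{p+1-i}. \]
Inserting this into~\eqref{eqn_C}, we find
\begin{equation}\label{eqn_key}
C_p\ >\ \gamma\sum_{i=1}^pC_i\,C_{p+1-i}\ \ge\ \gamma\,p\,C_p,
\end{equation}
which is impossible for $p\ge1/\gamma$.

Hence $C_2=0$. Since $(C_p)$ is nonincreasing, $C_p=0$ for all $p\ge2$. Equation~\eqref{eqn_C} for $p=2$ and $p=1$ now says that $u_2=0$ and $u_1=1$. By~\eqref{eqn_small_tau}, the first equality gives $\lambda=0$, and the second then gives $\gamma=1$. So $f=a_\star$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
By Lemma~\ref{lem_peeling} and Proposition~\ref{prop_mixture}, we have $a_T=\E[A]$ for a random product solution $A$, with parameters $\lambda=A(1;1)$ and $\gamma=A(1,1;0)$. Set $\Lambda=\lambda$ if $\gamma=0$, and $\Lambda=\star$ otherwise. By Proposition~\ref{prop_dichotomy}, almost surely $\Lambda\in[0,\lambda_c]\cup\{\star\}$ and $A=a_\Lambda$. Thus $a_T=\E[a_\Lambda]$, which is the function associated with the mixture $\TT_\Lambda$. By Lemma~\ref{lem_a}, the triangulations $T$ and $\TT_\Lambda$ have the same law.
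\end{proof}

\section{Extensions and remarks}

\paragraph{A quantitative obstruction.}
Fix $\lambda\in[0,\lambda_c]$ and $\gamma>0$, and define $(C_p)$ by $C_1=1$ and~\eqref{eqn_C}, with no sign constraint. The proof of~\eqref{eqn_key} for a given $p$ uses only the positivity of $C_1,\dots,C_{p+1}$. Therefore $C_p\le0$ for some $p\le\lceil1/\gamma\rceil+1$, whatever the value of $\lambda$.

\paragraph{Other models.}
The log-concavity argument needs only the signs of the numbers $Z_i(\lambda)$, not their values. This may help with the extension to other face degrees proposed in~\cite{B22}, where the lack of explicit partition functions is one of the obstacles. However, our induction uses the fact that a peeling step increases the perimeter by at most one. We make no claim about larger faces, nor about the nonplanar conjecture of~\cite{B22}.

\end{document}
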